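\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\rf}{\rho^{\rm f}}
\newcommand{\hin}{h_{\rm in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Two exact formulas and a short proof of pointwise\\ wave--damping for linearized Vlasov--Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Nguyen and Xue proved weighted pointwise estimates for the Green function and the electric field of the Vlasov--Poisson system in $\R^3$, linearized at a compactly supported radial equilibrium. We give a short, self-contained proof of both theorems, based on two identities. The first writes the Green function as an explicit one-dimensional integral over phase velocities. The second writes its Landau-damped part as $-t\Delta^2$ applied to a free-transport density, so that all front estimates follow from one elementary lemma. The proof needs three derivatives of the initial datum instead of eleven.
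\end{abstract}

\section{Introduction}

\subsection{Setting}

We study, for $x,v\in\R^3$ and $t\ge0$,
\begin{equation}\label{VP}
\partial_th+v\cdot\nabla_xh+E\cdot\nabla_vf^0=0,\qquad
E=\nabla\Delta^{-1}\rho,\qquad \rho=\int h\,dv,\qquad h|_{t=0}=\hin .
\end{equation}
The equilibrium $f^0(v)=F(|v|)$ has mass one. It is smooth and positive in a shell $\{\kappa<|v|<1\}$ with $0<\kappa<1$, or in the ball $\{|v|<1\}$, and it vanishes elsewhere. For the ball we put $\kappa=0$. Let $A=\{\kappa,1\}\setminus\{0\}$. For each $a\in A$ we assume that, for some $\gamma_a\ge1$, the quotient $F(u)/|u-a|^{\gamma_a}$ extends from $(\kappa,1)$ to a smooth positive function near $a$. These are the hypotheses of \cite{LNX}.

We write $\ang{x}=(1+|x|^2)^{1/2}$, also for tuples, $\widehat U(\xi)=\int e^{-ix\cdot\xi}U\,dx$, $k=|\xi|$ and $r=|x|$. Spatial convolution is $*$, and $(U\star S)(t)=\int_0^tU(t-\sigma)*S(\sigma)\,d\sigma$. Free-transport densities are denoted by
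\[
\T_t\phi(x)=\int\phi(x-tv,v)\,dv,\qquad \rf(t)=\T_t\hin .
\]
Duhamel's formula and an integration by parts in $v$ give
\[
\rho=\rf+K\star\rho,\qquad K(t,x)=-t^{-2}f^0(x/t).
\]
Thus $\rho=\rf+G\star\rf$, where $G=K+K\star K+\cdots$ is the \emph{response Green function}. Since $\|K(t)\|_1=t$, the $n$th term has $L^1$ norm at most $t^{2n-1}/(2n-1)!$. Each term is supported in $\{|x|\le t\}$. Hence
\begin{equation}\label{cone}
\|G(t)\|_1\le\sinh t,\qquad \supp G(t)\subset\{|x|\le t\}.
\end{equation}

Let $dm=4\pi u^2F(u)\,du$, a probability measure on $[0,1]$, and put
\[
\Omega(s)=\int\frac{dm(u)}{s^2-u^2}\quad(s\in\C\setminus[-1,1]),\qquad
k_*^2=\int\frac{dm(u)}{1-u^2}.
\]
On $(1,\infty)$ the function $\Omega$ decreases from $k_*^2$ to $0$. For $0<k<k_*$ let $s_k>1$ solve $\Omega(s_k)=k^2$, and set
\[
\tau(k)=ks_k,\qquad b(k)=\tau(k)-k\tau'(k)=-k^2\,\frac{ds_k}{dk}.
\]
We shall see that $\pm i\tau$ are the poles of the Laplace transform of $\widehat G$, with residues $\pm ib/2$. At the \emph{survival threshold} $k_*$ they meet the continuous spectrum.

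Fix any $\vartheta\in C_c^\infty((0,\infty))$ equal to $1$ near $k_*$, and let $\chi_\ell=(1-\vartheta)\one_{\{k<k_*\}}$. As in \cite{LNX}, define
\begin{align*}
\widehat K_j(t,\xi)&=\chi_\ell(k)\sum_\pm\frac{\pm ib(k)}2\,\frac{e^{\pm it\tau(k)}}{(\pm i\tau(k))^j},\qquad 0\le j\le3,\\
G_{\rm wave}&=K_0+\vartheta(D)G,\qquad G_{\rm LD}=G-G_{\rm wave},\\
\rho_{\rm wave}&=K_1(t)*\rf(0)+K_2(t)*\partial_t\rf(0)+K_2\star\partial_t^2\rf+\vartheta(D)\rho,\\
\rho_{\rm LD}&=\bigl[1-\vartheta(D)-\widehat K_1(0,D)\bigr]\rf+G_{\rm LD}\star\rf,
\end{align*}
and let $E_{\rm wave}=\nabla\Delta^{-1}\rho_{\rm wave}$ and $E_{\rm LD}=\nabla\Delta^{-1}\rho_{\rm LD}$.

\subsection{Results}

The estimates involve the weights
\[
\omega_t(x)=\Bigl\langle\frac{x}{\ang t}\Bigr\rangle=\frac{\ang{t,x}}{\ang t},\qquad
W_a=\frac{\ang{t,x}}{\ang{|x|-at}} .
\]
Note that $1\le W_a\lesssim\ang t$. Implicit constants depend only on $f^0$, $\vartheta$ and indices such as $N$ or $p$.

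\begin{theorem}\label{thmG}
For $t>0$, the function $G(t)$ is supported in $\{|x|\le t\}$, and for every $N\ge0$,
\begin{align}
|G_{\rm wave}(t,x)|&\lesssim\ang t^{-3/2}\omega_t(x)^{-N},\label{Gw}\\
|G_{\rm LD}(t,x)|&\lesssim\frac{1+t^{-2}\one_{\{\kappa t\le|x|\le t\}}}{\ang{t,x}^6}\sum_{a\in A}W_a^{(4-\gamma_a)_+}.\label{GLD}
\end{align}
\end{theorem}

\begin{theorem}\label{thmE}
Let $\hin\in C^3(\R^6)$ satisfy $\iint\hin\,dx\,dv=0$ and
\begin{equation}\label{data}
\sum_{|\alpha|+|\beta|\le3}\sup_{x,v}\ang{x,v}^{13}|\partial_x^\alpha\partial_v^\beta\hin|\le1 .
\end{equation}
Then $E=E_{\rm wave}+E_{\rm LD}$. With $\gamma_{\min}=\min_{a\in A}\gamma_a$, we have for $t\ge0$
\begin{align}
|E_{\rm wave}(t,x)|&\lesssim\ang t^{3/2}\ang{t,x}^{-3},\label{Ew}\\
|E_{\rm LD}(t,x)|&\lesssim\ang{t,x}^{-4}\sum_{a\in A}\Bigl[W_a^{(2-\gamma_a)_+}+\one_{\{\gamma_a=2\}}\log(2+W_a)\Bigr]\label{ELD}\\
&\lesssim\ang{t,x}^{-4}\Bigl[\ang t^{(2-\gamma_{\min})_+}+\one_{\{\gamma_{\min}=2\}}\log(2+\ang t)\Bigr].\label{ELD2}
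\end{align}
Moreover, $E(t)$ and $E_{\rm wave}(t)$ are $O(\ang t^{-3/2+3/p})$ in $L^p$ for $1<p\le\infty$, and $O(\ang t^{3/2})$ in $L^{1,\infty}$.
\end{theorem}

Both theorems will follow from two identities. For real $s$, the symbol $\Omega(s)$ means the boundary value from $\Im s<0$. Let $q(s)$ be the boundary value of the square root of $\Omega$ that has positive imaginary part in $\Im s<0$; see Lemma~\ref{lemO}.

\begin{theorem}\label{thmI}
For $t>0$ and $r=|x|>0$,
\begin{equation}\label{idA}
G(t,x)=K(t,x)-\frac1{4\pi^2r}\Re\int_\R q(s)^3\,e^{i|ts-r|q(s)}\,ds .
\end{equation}
Moreover,
\begin{equation}\label{idB}
G_{\rm LD}(t)=-t\,\Delta^2\,\T_tg,\qquad\text{where}\quad
\widehat g(\xi,v)=\frac{(1-\vartheta(k))\,f^0(v)}{|k^2-\Omega(|v|)|^2}.
\end{equation}
\end{theorem}

\subsection{Previous work and what is new}

The splitting of the field into a Klein--Gordon-type wave and a damped part was established for Maxwellian and other analytic equilibria in \cite{BMM,HNR,IPWW}. T.~T.~Nguyen \cite{Ng} analyzed the survival threshold. For filled balls with vanishing order at least four, he proved $L^p$ decay of the oscillatory field for $2\le p<\infty$.

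Theorems~\ref{thmG} and~\ref{thmE} are Theorems~1.1 and~1.2 of Li, Q.-H.~Nguyen and Xue \cite{LNX}, except that they assume eleven derivatives and the weight $\ang{x,v}^{17}$ in \eqref{data}. To our knowledge theirs is the only previous proof. What is new here is Theorem~\ref{thmI}, the weaker hypothesis \eqref{data}, and a proof that is simpler at each of the three main steps.

\emph{The threshold.} The proof in \cite{LNX} uses power and logarithmic expansions of $\Omega$, constructs a spectral measure through the contact point, and inverts it locally with error terms. Formula \eqref{idA} is global and exact. It follows from the residue theorem for $k\ne k_*$ and Fubini's theorem. We never examine the frequency $k_*$, and we use no endpoint expansion.

\emph{The fronts.} In \cite{LNX}, \eqref{GLD} and \eqref{ELD} have separate proofs. These use endpoint Fourier transforms, a spherical stationary-phase expansion, a special cancellation when $\gamma_a=4$, Fourier estimates of the source history, and separate treatments of low and high frequencies. By \eqref{idB}, both bounds follow from Lemma~\ref{lemT}, which contains no oscillatory integral.

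\emph{The cubic weight in \eqref{Ew}.} Newton's theorem on radial potentials replaces a stationary-phase estimate for amplitudes that are discontinuous at $\xi=0$.

Several ideas are borrowed. Integration in $k$ at fixed phase velocity is used locally in \cite[\S4.4]{LNX}, and is akin to the Cagniard--de Hoop method \cite{dH}. From that section we also take the alternative between damping and oscillation at the edge, and the use of holomorphy for small $r/t$. Lemma~\ref{lemtau} is a uniform version of the convexity results of \cite{Ng,LNX}. The density $f^0/|k^2-\Omega|^2$ belongs to the classical theory of van Kampen and Case \cite{vK,Ca}. The integrations by parts in time come from \cite{BMM,Ng,LNX}, and the gain of decay for derivatives of free-transport densities is standard. We use no result of these papers.

\subsection{Textbook facts}

We use four standard facts, for which see \cite{Mu} and \cite[Chapters I, VI and VIII]{St}.
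\begin{enumerate}
\item[(F1)] (Plemelj--Privalov, M.~Riesz.) If $Y$ is Lipschitz with compact support, then $\int Y(u)(s-u)^{-1}du$ extends continuously from $\Im s<0$ to $\R$, with boundary value ${\rm p.v.}\int Y(u)(s-u)^{-1}du+i\pi Y(s)$. The extension is smooth near real points near which $Y$ is smooth. For $1<p<\infty$, the boundary value is locally in $W^{j,p}$ wherever $Y$ is.
\item[(F2)] (Van der Corput.) If $\varphi$ is smooth and real and $\varphi''\ge c>0$ on an interval, then on that interval $|\int e^{it\varphi}\psi|\le C(ct)^{-1/2}(\|\psi\|_\infty+\|\psi'\|_1)$.
\item[(F3)] (Stationary phase.) Let $\psi\in C_c^\infty(\R^3)$, and let $\varphi$ be smooth and real with nondegenerate Hessian near $\supp\psi$. Then $\sup_x|\int e^{i(x\cdot\xi+t\varphi)}\psi\,d\xi|\le C\ang t^{-3/2}$.
\item[(F4)] If $|\partial^\alpha\widehat U(\xi)|\le C_\alpha\ang\xi^{-2-|\alpha|}$ on $\R^3$ for all $\alpha$, then $|U(y)|\le C'_N|y|^{-1}\ang y^{-N}$ for all $N$. The constant $C'_N$ is controlled linearly by finitely many $C_\alpha$.
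\end{enumerate}
We also use Peetre's inequality in the following form: for $0\le\sigma\le t$,
\begin{equation}\label{peetre}
\omega_t(x)\lesssim\omega_t(x-y)\,\omega_t(y)\le\omega_{t-\sigma}(x-y)\,\omega_\sigma(y).
\end{equation}
In particular,
\begin{equation}\label{conv}
|U|*\omega_t^{-N}\lesssim\|\ang y^NU\|_1\,\omega_t^{-N}.
\end{equation}

\section{The dispersion function}

For $v$ in $\R$ or $\R^3$, let $d(v)=\min_{a\in A}\bigl||v|-a\bigr|$. The hypotheses on $f^0$ give, where $d>0$,
\begin{equation}\label{f0}
|\partial^\beta f^0|\lesssim d^{-|\beta|}f^0,\qquad f^0(v)\lesssim\bigl||v|-a\bigr|^{\gamma_a}\quad(a\in A).
\end{equation}

\begin{lemma}\label{lemO}
\textup{(i)} The function $\Omega$ extends continuously to $\Im s\le0$, and smoothly away from $\pm A$. On the real line,
\[
\Omega(-s)=\overline{\Omega(s)},\qquad \Im\Omega(s)=2\pi^2sF(|s|).
\]
We have $|\Omega^{(j)}|\lesssim d^{-j}$ on $[-1,1]$ for all $j$, and $\Omega\in W^{j,1}$ near $\pm1$ if $j<\gamma_1+1$.

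\textup{(ii)} If $\Im s<0$ or $-1<s<1$, then $\Omega(s)\notin[0,\infty)$.

\textup{(iii)} The square root $q$ of $\Omega$ with $\Im q>0$ in $\Im s<0$ extends to $\Im s\le0$ with the same local regularity as $\Omega$. It has no zeros, it is positive on $[1,\infty)$, and $q(-\bar s)=-\overline{q(s)}$. Moreover,
\begin{equation}\label{Imq}
\Im q(s)\gtrsim(1-|s|)^{\gamma_1}\ \text{ on }[-1,1],\qquad
\Im\bigl(sq(s)\bigr)>0\ \text{ in }Q=\{\Re s>0>\Im s\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $\Omega(s)=\int Y(u)(s-u)^{-1}du$ with $Y(u)=2\pi uF(|u|)$, which is odd, Lipschitz, and smooth off $\pm A$. If $j<\gamma_1+1$, then $Y\in W^{j,p}$ near $\pm1$ for some $p>1$. So (F1) gives everything but the bound on $\Omega^{(j)}(s)$ for $j\ge1$.

Fix $s$, and split $Y$ with a smooth cutoff at scale $d(s)$ that equals $1$ for $|u-s|\le d(s)/4$ and vanishes for $|u-s|\ge d(s)/2$. By \eqref{f0}, the near part becomes a bounded family of test functions after translation and dilation by $d(s)$. It therefore contributes $O(d(s)^{-j})$. The far part contributes at most $C\int_{|u-s|\ge d(s)/4}|u-s|^{-j-1}du\lesssim d(s)^{-j}$.

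(ii) If $\Im s<0$, then either $\Im s^2\ne0$ and so $\Im\Omega\ne0$, or $s^2<0$ and so $\Omega<0$. If $s$ is real and $\kappa<|s|<1$, then $\Im\Omega\neq0$ by (i). If $s$ is real and $|s|\le\kappa$, then $\Omega(s)=\int(s^2-u^2)^{-1}dm<0$, by monotone convergence when $|s|=\kappa$.

(iii) Since $\Omega$ has no zeros in $\Im s\le0$, the root exists and has the stated regularity and symmetry. By (ii), $\Im q>0$ on $(-1,1)$. Near $\pm1$ we use $\Im q\ge|\Im\Omega|/(2|q|)$ to get the first bound in \eqref{Imq}.

In $Q$, both $\Omega$ and $s^2\Omega=1+\int u^2(s^2-u^2)^{-1}dm$ have positive imaginary part. The first fact gives $0<\arg q<\pi/2$ in $Q$. Hence $q>0$ on $[1,\infty)$, and $\Re(sq)>0$ in $Q$. The second fact then gives $\Im(sq)>0$.
\end{proof}

\begin{lemma}\label{lemtau}
On $[0,k_*)$, $\tau$ and $b$ are smooth functions of $k^2$, with $\tau(0)=b(0)=1$. There is $c>0$ such that $\tau''\ge c$ on all of $[0,k_*)$. The function $b$ is positive and decreasing.
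\end{lemma}

\begin{proof}
The first statement is the implicit function theorem for $\int(\tau^2-k^2u^2)^{-1}dm=1$. This equation also shows that $\tau\ge1$. Put $s=s_k$ and $I_j=\int(s^2-u^2)^{-j}dm$. Then $I_1=k^2$ and $dI_j/ds=-2jsI_{j+1}$, so
\[
\frac{ds}{dk}=-\frac k{sI_2},\qquad \tau'=s-\frac{I_1}{sI_2},\qquad
\tau''=\frac k{s^3I_2^3}\Bigl[3s^2(I_1I_3-I_2^2)+I_1(s^2I_3-I_2)\Bigr].
\]
H\"older's inequality gives $I_2^2\le I_1I_3$ and $I_2^3\le I_3I_{3/2}^2$. Since $u^2$ and $(s^2-u^2)^{-3}$ both increase with $u$, Chebyshev's integral inequality gives
\[
s^2I_3-I_2=\int\frac{u^2\,dm}{(s^2-u^2)^3}\ge I_3\int u^2dm .
\]
Therefore
\[
\tau''\ge\frac{\tau^3\int u^2dm}{(s^3I_{3/2})^2}\ge\frac{\int u^2dm}{\bigl(\int(1-u^2)^{-3/2}dm\bigr)^2}>0 .
\]
The last denominator is finite because $\gamma_1\ge1$. Finally, $b=k^3/(sI_2)>0$ and $b'=-k\tau''$.
\end{proof}

The Hessian of $\tau(|\xi|)$ has eigenvalues $\tau''$ and $\tau'/k$, both at least $c$. We apply (F3) for $|x|\le C\ang t$, and integrate by parts for larger $|x|$. This gives
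\begin{equation}\label{Kj}
|K_j(t,x)|\lesssim\ang t^{-3/2}\omega_t(x)^{-N},\qquad 0\le j\le3 .
\end{equation}

\begin{lemma}\label{lemmode}
For $k\ne0,k_*$,
\[
\widehat G(t,k)=-\one_{\{k<k_*\}}\,b\sin(t\tau)+H(t,k),\qquad
H(t,k)=\frac{ik}\pi\int_{-1}^1e^{itks}\,\Im\frac{\Omega(s)}{k^2-\Omega(s)}\,ds .
\]
\end{lemma}

\begin{proof}
The Laplace transform of $\widehat K=-\int\frac{\sin(tku)}{ku}\,dm$ at $z=iks$ is $\Omega(s)/k^2$. So for $\Re z>1$ the transform of $\widehat G$ is $\Omega/(k^2-\Omega)$. This is holomorphic at infinity and vanishes there. Hence
\[
\widehat G(t,k)=\frac k{2\pi}\oint e^{itks}\frac{\Omega(s)}{k^2-\Omega(s)}\,ds
\]
over a large positively oriented circle.

Since $k\ne k_*$, Lemma~\ref{lemO} and reflection in the real axis show that the integrand is continuous up to both sides of $[-1,1]$, endpoints included. Its only poles are $\pm s_k$, when $k<k_*$. Collapse the circle onto $[-1,1]$. The two sides give $H$. The poles give $\mp ik^3e^{\pm it\tau}/\Omega'(s_k)=\pm\frac i2b\,e^{\pm it\tau}$, because $\Omega'(s_k)\,ds_k/dk=2k$.
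\end{proof}

\section{The damped part of the Green function}

\begin{proof}[Proof of \eqref{idB}]
For any bounded function $\psi$, polar coordinates and Lemma~\ref{lemO}(i) give
\begin{equation}\label{polar}
\frac i{\pi k}\int_{-1}^1e^{itks}\,\psi(|s|)\Im\Omega(s)\,ds
=-t\int_{\R^3}e^{-it\xi\cdot v}\psi(|v|)f^0(v)\,dv .
\end{equation}
Indeed, both sides equal $-\frac{4\pi}k\int_0^1s\sin(tks)\,\psi F\,ds$. Now
\[
\Im\frac\Omega{k^2-\Omega}=\frac{k^2\Im\Omega}{|k^2-\Omega|^2},
\]
and $\widehat G_{\rm LD}=(1-\vartheta)H$ by Lemma~\ref{lemmode}. Taking $\psi=k^4/|k^2-\Omega|^2$ in \eqref{polar} gives the Fourier transform of \eqref{idB}.
\end{proof}

We next bound $g$. The compact set $\Omega([0,1])$ meets $[0,\infty)$ only at $k_*^2$. Hence, for $|v|\le1$ and $k\in\supp(1-\vartheta)$,
\[
|k^2-\Omega(|v|)|^2=k^4-2k^2\Re\Omega(|v|)+|\Omega(|v|)|^2\gtrsim\ang k^4 .
\]
The functions $\Re\Omega$ and $|\Omega|^2$ are even and smooth near $0$, so this expression is smooth at $v=0$. By Lemma~\ref{lemO}(i) and \eqref{f0},
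\[
d^{|\beta|}|\partial_\xi^\alpha\partial_v^\beta\widehat g|\lesssim f^0\ang\xi^{-4-|\alpha|},\qquad
|\partial_\xi^\alpha(k^4\widehat g-f^0)|\lesssim f^0\ang\xi^{-2-|\alpha|}.
\]
Thus (F4) yields, for every $N$,
\begin{equation}\label{g}
\Delta_y^2g=f^0(v)\delta_0(y)+g_1,\qquad
|g_1|+\sum_{|\beta|\le4}d(v)^{|\beta|}|\partial_v^\beta g|\lesssim\frac{f^0(v)}{|y|\ang y^N}.
\end{equation}
In particular, $G_{\rm LD}(t,x)=K(t,x)-t^{-2}\int g_1(y,\frac{x-y}t)\,dy$ is continuous in $x$. So is $G$, because $\widehat G_{\rm wave}$ has compact support.

A derivative of a free-transport density can be put on either variable:
\begin{equation}\label{two}
\nabla\T_T\phi=\T_T\nabla_y\phi=T^{-1}\T_T\nabla_v\phi .
\end{equation}
The next lemma uses the first form near the velocity boundary and the second form elsewhere.

\begin{lemma}\label{lemT}
Let $L$ be a homogeneous differential operator of order $n$ on $\R^3$ with constant coefficients. Let $T\ge0$ and $\lambda\ge1$. Suppose that on $\{d(v)>0\}$ the function $\phi(y,v)$ is $C^n$, has bounded $y$-derivatives up to order $n$, and satisfies
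\[
\lambda^n|L_y\phi|+\sum_{|\beta|\le n}d(v)^{|\beta|}|\partial_v^\beta\phi|\le f^0(v)\,\ang{y/\lambda}^{-n-3}\,\psi(y).
\]
Put $\Lambda=T+\lambda$ and $X=\Lambda+|x|$. Then, uniformly in $T$ and $\lambda$,
\[
|L\T_T\phi(x)|\lesssim\frac{\Lambda^3}{X^{n+3}}\sum_{a\in A}\Bigl(\frac X{\lambda+||x|-aT|}\Bigr)^{(n-\gamma_a)_+}\int_{\kappa\le|v|\le1}\psi(x-Tv)\,dv .
\]
\end{lemma}

\begin{proof}
If $T\le\lambda$, let $\zeta=1$. Otherwise let $\zeta(v)=\sum_{a\in A}\zeta_0\bigl(T(|v|-a)/\lambda\bigr)$. Here $\zeta_0$ is a fixed cutoff equal to $1$ near $0$, so narrow that the terms have disjoint supports that avoid $v=0$. On $\supp\zeta\cap\supp f^0$ we have $Td\lesssim\lambda$. On $\supp(1-\zeta)$ we have $Td\gtrsim\lambda$ and $|\partial^\beta\zeta|\lesssim d^{-|\beta|}$. By \eqref{two},
\[
L\T_T\phi=\T_T(\zeta L_y\phi)+T^{-n}\T_TL_v\bigl((1-\zeta)\phi\bigr),
\]
where the last term is absent if $T\le\lambda$. With $y=x-Tv$, it follows that
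\begin{equation}\label{Tint}
|L\T_T\phi(x)|\lesssim\int\frac{f^0(v)}{(\lambda+Td(v))^n}\,\ang{y/\lambda}^{-n-3}\,\psi(y)\,dv .
\end{equation}

Fix $v\in\supp f^0$. Let $a\in A$ be nearest to $|v|$, and put $\nu=(n-\gamma_a)_+$. Since $d\le(\lambda+Td)/\Lambda\le1$ and $f^0\lesssim d^{\gamma_a}$,
\[
\frac{f^0}{(\lambda+Td)^n}\lesssim\frac{\Lambda^3}{\Lambda^{n+3-\nu}\,(\lambda+Td)^{\nu}} .
\]
The triangle inequality gives
\[
X\lesssim\Lambda\ang{y/\lambda},\qquad \lambda+\bigl||x|-aT\bigr|\lesssim(\lambda+Td)\ang{y/\lambda}.
\]
Inserting these three bounds in \eqref{Tint} proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{GLD}]
Let $\eta_\varepsilon\ge0$ be a standard mollifier in $y$. The multipliers $\widehat\eta(\varepsilon\xi)$ are symbols of order $0$ uniformly in $\varepsilon\le1$. So the bound in \eqref{g} holds uniformly for $\eta_\varepsilon*g$ and $\eta_\varepsilon*g_1$. Apply Lemma~\ref{lemT} with
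\[
L=\Delta^2,\quad T=t,\quad\lambda=1,\quad\phi=\eta_\varepsilon*g,\quad
\psi=C\bigl(\eta_\varepsilon+|y|^{-1}\ang y^{-3}\bigr).
\]
We have
\[
\limsup_{\varepsilon\to0}\ t\int_{\kappa\le|v|\le1}\psi(x-tv)\,dv\lesssim t^{-2}\one_{\{\kappa t\le|x|\le t\}}+\ang t^{-2}.
\]
Since $\Lambda^3X^{-7}\lesssim\ang t^2\ang{t,x}^{-6}$, the estimate follows from \eqref{idB} as $\varepsilon\to0$.
\end{proof}

\section{The wave part of the Green function}

\begin{proof}[Proof of \eqref{idA}]
If $U\in L^1(\R^3)$ is radial and continuous and $k\widehat U\in L^1(0,\infty)$, then
\begin{equation}\label{radial}
rU(x)=\frac1{2\pi^2}\int_0^\infty k\widehat U\sin(kr)\,dk=\frac i{4\pi^2}\int_\R k\widehat U(|k|)\,e^{-ikr}dk .
\end{equation}
To see this, insert $e^{-\varepsilon k^2}$ in the inversion formula and let $\varepsilon\to0$. We take $U=G-K$ and use Lemma~\ref{lemmode}, which holds for almost every $k$.

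By \eqref{polar} with $\psi=1$,
\[
k(H-\widehat K)=\frac i\pi\int_{-1}^1e^{itks}B(k,s)\,ds,\qquad
B=\Im\frac{\Omega^2}{k^2-\Omega}=\frac{(2k^2\Re\Omega-|\Omega|^2)\Im\Omega}{|k-q|^2\,|k+q|^2}.
\]
The function $B$ is even in $k$ and odd in $s$, so the integral is odd in $k$. Since $|k-q|^2+|k+q|^2=2k^2+2|q|^2$ and $|\Im\Omega|\le2|q|\Im q$,
\[
|B|\le2|q|^3\Bigl(\frac{\Im q}{|k-q|^2}+\frac{\Im q}{|k+q|^2}\Bigr),\qquad\text{so}\quad\int_\R|B|\,dk\le4\pi|q|^3 .
\]
Thus $B\in L^1(\R\times(-1,1))$, and we may integrate in $k$ first. For real $z$ and $\Im q>0$,
\[
\int_\R\frac{\cos(kz)}{k^2-q^2}\,dk=\frac{\pi i}q\,e^{i|z|q}.
\]
Hence the contribution of $H-\widehat K$ to \eqref{radial} is
\[
-\frac1{4\pi^3}\int_{-1}^1\!\int_\R\cos\bigl(k(ts-r)\bigr)B\,dk\,ds
=-\frac1{4\pi^2}\Re\int_{-1}^1q^3e^{i|ts-r|q}\,ds .
\]

In the pole term substitute $k=q(s)$ with $s>1$. Then $\tau=sq$ and $kb\,|dk|=q^3|ds|$. Since $q$ is real and odd on $\{|s|>1\}$, this term contributes
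\begin{equation}\label{pole}
-\frac1{2\pi^2}\int_0^{k_*}kb\sin(t\tau)\sin(kr)\,dk=-\frac1{4\pi^2}\int_{|s|>1}q^3\cos\bigl((ts-r)q\bigr)\,ds .
\end{equation}
The sum of the two contributions is \eqref{idA}.
\end{proof}

Subtracting $K_0$ multiplies the integrand in \eqref{pole} by $1-\chi_\ell=\vartheta$. Accordingly, let $\chi(s)=1$ for $|s|\le1$ and $\chi(s)=\vartheta(q(|s|))$ for $|s|>1$. Then $\chi\in C_c^\infty(\R)$, and $\chi=1$ near $[-1,1]$. Split the integral \eqref{idA} at $s=r/t$ and use $q(-s)=-\overline{q(s)}$. This gives
\begin{equation}\label{GJ}
G=K+K_0-\frac{\Re\bigl[J(r/t)-J(-r/t)\bigr]}{4\pi^2r},
\end{equation}
where
\[
J(w)=\int_w^\infty\chi\,q^3e^{it\Psi}\,ds,\qquad\Psi(s)=(s-w)\,q(s).
\]
We also record the derivative of the identity $sq=\tau(q)$:
\begin{equation}\label{group}
(sq)'=\tau'(q)\,q'<0\qquad(s>1).
\end{equation}

\begin{lemma}\label{lemJ}
There is $w_0>0$ such that, for $t\ge1$,
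\[
\textup{(a)}\quad|J(w)|\lesssim t^{-1/2}\quad\text{if }|w|<1,\qquad\qquad
\textup{(b)}\quad|J'(w)|\lesssim t^{-1}\quad\text{if }|w|\le w_0 .
\]
\end{lemma}

\begin{proof}
(a) The part $s>1$ of $J$ equals $\int_0^{k_*}\vartheta\,kb\,e^{it(\tau-wk)}dk$. It is $O(t^{-1/2})$ by (F2) and Lemma~\ref{lemtau}. On $[w,1]$, \eqref{Imq} gives
\begin{equation}\label{damp}
\Im\Psi\gtrsim(s-w)(1-|s|)^{\gamma_1}.
\end{equation}
If $\gamma_1=1$, the right side is at least $\min(s-w,1-s)^2$, because $1+s\ge s-w$. Taking absolute values then proves (a).

Let $\gamma_1>1$. Then $q\in W^{2,1}\subset C^1$ near $\pm1$. Choose $\ell>0$ such that $q''$ is integrable and $\ell|q'|\le|q|/2$ on $\{1-\ell\le|s|\le1\}$. For an interval $I\subset[w,1]$ in this set, an integration by parts and $|e^{it\Psi}|\le1$ give
\begin{equation}\label{ibp}
\Bigl|\int_Iq^3e^{it\Psi}ds\Bigr|\lesssim\frac1t\Bigl(\sup_I\frac1{|\Psi'|}+\int_I\frac{|\Psi''|}{|\Psi'|^2}\,ds\Bigr).
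\end{equation}
Let $\delta\in(0,\ell]$ be small and independent of $t$ and $w$. Every $s\in[w,-1+\delta]$ has $s-w\le\ell$, so the following three sets cover $[w,1]$. Each consists of at most two intervals.

\emph{The set $|s|\le1-\delta$.} Here $\Im\Psi\gtrsim s-w$, so the contribution is $O(t^{-1})$.

\emph{The set $|s|\ge1-\delta$, $s-w\le\ell$.} Here $|\Psi'|=|q+(s-w)q'|\ge|q|/2$, and \eqref{ibp} gives $O(t^{-1})$.

\emph{The set $s\ge1-\delta$, $s-w\ge\ell$.} If $\gamma_1\le2$, then $\Im\Psi\gtrsim(1-s)^2$ by \eqref{damp}, which gives $O(t^{-1/2})$.

If $\gamma_1>2$, then $q\in W^{3,1}\subset C^2$ near $1$, and $k_*q'(1)=-\int(1-u^2)^{-2}dm<0$. So $V=s+q/q'$ is $C^1$ near $1$, and $\Psi'=q'(V-w)$. For $s>1$ we have $V=\tau'(q)$ by \eqref{group}, hence $V'=\tau''(q)q'$. Lemma~\ref{lemtau} now shows that $V'(1)<0$. For small $\delta$, therefore, $\Re V'\le-c'<0$ and $|q'|\gtrsim1$ on $[1-\delta,1]$. Let $s_0$ minimize $|\Re V-w|$ on this interval. Then $|\Psi'|\gtrsim|s-s_0|$ there, while $\Psi''$ is bounded. Take absolute values where $|s-s_0|\le t^{-1/2}$ and use \eqref{ibp} elsewhere. Both parts are $O(t^{-1/2})$.

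(b) We have
\begin{equation}\label{Jp}
J'(w)=-q(w)^3-it\int_w^\infty\chi\,q^4e^{it\Psi}\,ds .
\end{equation}
We move the contour away from the singular points $A$. Since $(sq)'=q(0)\ne0$ at $s=0$, we can choose $s_1\in(0,\min A)$ with $(sq)'\ne0$ on $[-s_1,s_1]$. Choose $s_2>1$ with $\chi=1$ near $[-1,s_2]$. The zeros of $(sq)'$ are isolated in $Q$ and do not accumulate at $s_1$ or $s_2$. So we can join $s_1$ to $s_2$ through $Q$ by a smooth arc $\Gamma_0$ on which $(sq)'\ne0$.

On $\Gamma_0$ we have $0\le\Im q\le C\,\Im(sq)$. Away from $s_2$ this follows from \eqref{Imq} and compactness. Near $s_2$, both $q$ and $sq$ are holomorphic, and on the real axis they are real with negative derivative. Both imaginary parts are therefore comparable to $|\Im s|$.

Let $\Gamma$ consist of $[w,s_1]$, $\Gamma_0$ and $[s_2,\max\supp\chi]$, and put $\chi=1$ on $\Gamma_0$. If $w_0$ is small and $|w|\le w_0$, then on $\Gamma$
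\[
\Im\Psi\ge0,\qquad|\Psi'|=|(sq)'-wq'|\gtrsim1,
\]
and $q$ is smooth. By Cauchy's theorem we may integrate over $\Gamma$ in \eqref{Jp}. Integrate by parts. Since $\Psi(w)=0$ and $\Psi'(w)=q(w)$, the boundary term cancels $-q(w)^3$, and
\[
J'(w)=\int_\Gamma\Bigl(\frac{\chi q^4}{\Psi'}\Bigr)'e^{it\Psi}\,ds .
\]
A second integration by parts gives $O(t^{-1})$.
\end{proof}

\begin{proof}[Proof of \eqref{Gw}]
By Lemma~\ref{lemJ}, $|J(w)-J(-w)|\lesssim w\,t^{-1/2}$ for $0<w<1$. Together with \eqref{GJ}, \eqref{Kj}, \eqref{cone} and the continuity of $G$, this gives
\[
|G(t,x)|\lesssim t^{-3/2}\one_{\{|x|\le t\}},\qquad t\ge1 .
\]
Use this bound and \eqref{conv} for $t\ge1$, and use \eqref{cone} for $t\le1$. For every fixed Schwartz function $\Theta$ we obtain
\begin{equation}\label{ThG}
|\Theta*G(t)|\lesssim\ang t^{-3/2}\omega_t^{-N},\qquad t>0 .
\end{equation}
The choice $\widehat\Theta=\vartheta$ and \eqref{Kj} prove \eqref{Gw}.
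\end{proof}

Theorems~\ref{thmG} and~\ref{thmI} are now proved.

\section{The electric field}

\subsection{The source and the decomposition}

Completing the square gives
\[
|x-tv|^2+|v|^2=\ang t^2\Bigl|v-\frac{tx}{\ang t^2}\Bigr|^2+\frac{|x|^2}{\ang t^2}.
\]
Hence $\T_t\ang{x,v}^{-N}=C_N\ang t^{-3}\omega_t^{3-N}$ for $N>3$. By \eqref{two}, $(1+t)\nabla\T_t=\T_t(\nabla_x+\nabla_v)$. So \eqref{data} implies
\begin{equation}\label{free}
|\nabla^j\T_t(v^\alpha\hin)|\lesssim\ang t^{-3-j}\omega_t^{|\alpha|-10},\qquad 0\le j,|\alpha|\le3 .
\end{equation}
Since $\partial_t\T_t\phi=-\dv\T_t(v\phi)$, it follows that
\begin{equation}\label{Sj}
\partial_t^j\rf=\dv S_j,\qquad|S_j(t)|\lesssim\ang t^{-2-j}\omega_t^{-7},\qquad j=1,2,3 .
\end{equation}
Neutrality gives $\widehat{\rf}(0,\xi)=\xi\cdot\int_0^1(\nabla\widehat{\rf})(0,\theta\xi)\,d\theta$. This says that
\begin{equation}\label{S0}
\rf(0)=\dv S_0,\qquad S_0(y)=-\int_0^1\theta^{-4}\,y\,\rf(0,y/\theta)\,d\theta .
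\end{equation}
Here $\|\ang y^3S_0\|_1\le\|\ang y^4\rf(0)\|_1\lesssim1$.

Since $\partial_tK_{j+1}=K_j$, integration by parts in time gives
\begin{equation}\label{time}
K_j\star S=K_{j+1}(t)*S(0)-K_{j+1}(0)*S(t)+K_{j+1}\star\partial_tS .
\end{equation}
Apply this twice to the term $K_0\star\rf$ in
\[
\rho=\vartheta(D)\rho+(1-\vartheta(D))\rf+K_0\star\rf+G_{\rm LD}\star\rf .
\]
Because $K_2(0)=0$, we get $\rho=\rho_{\rm wave}+\rho_{\rm LD}$. Hence $E=E_{\rm wave}+E_{\rm LD}$.

\subsection{The damped field}

We have $\widehat K_1(0)=\chi_\ell\,b/\tau$. By Lemma~\ref{lemtau}, the symbol
\[
M(\xi)=k^{-2}\bigl(1-\vartheta-\widehat K_1(0)\bigr)
\]
is smooth on $\R^3$. It equals $k^{-2}$ for large $k$. The first term of $E_{\rm LD}$ is $-M(D)\nabla\rf$. By (F4), \eqref{conv} and \eqref{free}, it is $O(\ang t^{-4}\omega_t^{-4})=O(\ang{t,x}^{-4})$.

By \eqref{idB}, the second term is
\begin{equation}\label{hist}
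-\int_0^t(t-\sigma)\,\nabla\Delta\,\T_{t-\sigma}\phi_\sigma\,d\sigma,\qquad
\phi_\sigma(\cdot,v)=g(\cdot,v)*\rf(\sigma).
\end{equation}
To estimate $\phi_\sigma$, put the $y$-derivatives on $\rf$ and the $v$-derivatives on $g$. By \eqref{g}, \eqref{free} and \eqref{conv}, Lemma~\ref{lemT} applies componentwise with
\[
L=\nabla\Delta,\quad T=t-\sigma,\quad\lambda=1+\sigma,\quad\psi=C\lambda^{-3}\ang{y/\lambda}^{-4}.
\]
Here $\Lambda=1+t$ and $X=1+t+|x|$ do not depend on $\sigma$, and
\[
\int_{|v|\le1}\psi(x-Tv)\,dv\lesssim\min(\lambda^{-3},T^{-3})\lesssim\Lambda^{-3}.
\]
Put $R_a=1+\bigl||x|-at\bigr|\le X$. Then $\lambda+\bigl||x|-aT\bigr|\ge(\sigma+R_a)/2$. Since $t-\sigma\le X$, the term \eqref{hist} is bounded by a constant times
\[
X^{-5}\sum_{a\in A}\int_0^t\Bigl(\frac X{\sigma+R_a}\Bigr)^{(3-\gamma_a)_+}d\sigma
\le X^{-4}\sum_{a\in A}\int_{R_a/X}^2z^{-(3-\gamma_a)_+}\,dz .
\]
The ratio $X/R_a$ is comparable to $W_a$. So the last integral is $O(W_a^{2-\gamma_a})$ if $\gamma_a<2$, is $O(\log(2+W_a))$ if $\gamma_a=2$, and is $O(1)$ if $\gamma_a>2$. This proves \eqref{ELD}. Since $W_a\lesssim\ang t$, \eqref{ELD2} follows.

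\subsection{The wave field}

Let $\mathcal MU(x)$ be the mean of $U$ over the ball $\{|y|\le|x|\}$. For a radial Schwartz function $U$, Newton's theorem says that $\nabla\Delta^{-1}U=\frac x3\mathcal MU$. Since $r\partial_r\mathcal MU=3(U-\mathcal MU)$,
\[
\nabla^2\Delta^{-1}U=\frac{\mathcal MU}3\,{\rm Id}+(U-\mathcal MU)\frac{x\otimes x}{|x|^2}.
\]
Also $\mathcal M\omega_t^{-4}\lesssim\min(1,\ang t^3/r^3)\lesssim\omega_t^{-3}$. By \eqref{Kj}, the matrix kernels $U_j=\nabla^2\Delta^{-1}K_j$ therefore satisfy
\begin{equation}\label{U}
|U_j(t)|\lesssim\ang t^{-3/2}\omega_t^{-3}=\ang t^{3/2}\ang{t,x}^{-3}.
\end{equation}
Let $\widehat\Theta=i\xi\,\vartheta(k)/k^4$. Then $\Theta$ is a Schwartz function and $\nabla\Delta^{-1}\vartheta(D)S=\Theta*\Delta S$. By \eqref{ThG}, the kernel $\Theta*G(t)$ also satisfies \eqref{U}.

Apply \eqref{time} to $K_2\star\partial_t^2\rf$ and use \eqref{Sj} and \eqref{S0}. This gives
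\begin{align*}
E_{\rm wave}={}&U_1(t)*S_0+U_2(t)*S_1(0)+U_3(t)*S_2(0)\\
&+U_3\star S_3+(\Theta*G)\star\Delta\rf\\
&-U_3(0)*S_2(t)+\Theta*\Delta\rf(t).
\end{align*}
We show that each line is $O(\ang t^{-3/2}\omega_t^{-3})$.

In the first line the sources lie in $L^1(\ang y^3dy)$, so \eqref{conv} applies.

In the second line both sources satisfy $\|\omega_\sigma^3S(\sigma)\|_1\lesssim\ang\sigma^{-2}$. By \eqref{peetre}, this line is bounded by
\[
C\omega_t^{-3}\int_0^t\ang{t-\sigma}^{-3/2}\ang\sigma^{-2}\,d\sigma\lesssim\ang t^{-3/2}\omega_t^{-3}.
\]

In the third line the kernels are $O(\ang x^{-3})$ and the sources are $O(\ang t^{-4}\omega_t^{-7})$. We have $\omega_t(x)^3\ang x^{-3}\lesssim\ang x^{-3}+\ang t^{-3}$. By \eqref{peetre} and the Cauchy--Schwarz inequality, this line is bounded by
\[
C\omega_t^{-3}\ang t^{-4}\bigl(\|\omega_t^{-4}\|_2+\ang t^{-3}\|\omega_t^{-4}\|_1\bigr)\lesssim\ang t^{-5/2}\omega_t^{-3}.
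\]
This proves \eqref{Ew}.

Finally, \eqref{ELD2} and $\gamma_{\min}\ge1$ give $|E_{\rm LD}|\lesssim\ang{t,x}^{-3}$. Hence $|E|+|E_{\rm wave}|\lesssim\ang t^{-3/2}\omega_t^{-3}$. The function $\ang x^{-3}$ lies in $L^{1,\infty}$ and in $L^p$ for $p>1$, so the norm bounds follow by scaling. Theorem~\ref{thmE} is proved.\qed

\subsection{Consequences}

For almost every $(x,v)$,
\[
h(t,x+tv,v)=\hin(x,v)-\int_0^tE(\sigma,x+\sigma v)\cdot\nabla f^0(v)\,d\sigma .
\]
Since $\nabla f^0\in L^\infty$ and $\|E(\sigma)\|_\infty\lesssim\ang\sigma^{-3/2}$, the left side converges in $L^\infty_{x,v}$ at the rate $\ang t^{-1/2}$. This is the scattering statement \cite[Corollary~1.3]{LNX}, now under \eqref{data}. The relativistic applications in \cite[\S6.2]{LNX} are deduced there from the two main theorems by a change of variables, which we do not repeat.

\begin{thebibliography}{99}

\bibitem{BMM} J.~Bedrossian, N.~Masmoudi and C.~Mouhot, \emph{Linearized wave-damping structure of Vlasov--Poisson in $\R^3$}, SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2007.08580.

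\bibitem{Ca} K.~M.~Case, \emph{Plasma oscillations}, Ann. Physics \textbf{7} (1959), 349--364.

\bibitem{HNR} D.~Han-Kwan, T.~T.~Nguyen and F.~Rousset, \emph{On the linearized Vlasov--Poisson system on the whole space around stable homogeneous equilibria}, Comm. Math. Phys. \textbf{387} (2021), 1405--1440.

\bibitem{dH} A.~T.~de Hoop, \emph{A modification of Cagniard's method for solving seismic pulse problems}, Appl. Sci. Res. B \textbf{8} (1960), 349--356.

\bibitem{IPWW} A.~D.~Ionescu, B.~Pausader, X.~Wang and K.~Widmayer, \emph{On the stability of homogeneous equilibria in the Vlasov--Poisson system on $\R^3$}, arXiv:2305.11166.

\bibitem{vK} N.~G.~van Kampen, \emph{On the theory of stationary waves in plasmas}, Physica \textbf{21} (1955), 949--963.

\bibitem{LNX} H.~Li, Q.-H.~Nguyen and Z.~Xue, \emph{Pointwise wave--damping for linearized Vlasov--Poisson: compactly supported radial equilibria and relativistic applications}, arXiv:2610.26600 (2026).

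\bibitem{Mu} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, Groningen, 1953.

\bibitem{Ng} T.~T.~Nguyen, \emph{Landau damping and survival threshold}, arXiv:2305.08672.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
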